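\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\sk}{\sqrt{\kappa}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sv}{\mathsf{v}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Lifespan and instability for the Euler--Korteweg equations]{Lifespan and long-time instability for the Euler--Korteweg equations with non-localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study irrotational solutions of the Euler--Korteweg equations whose initial perturbation has size $\e$ in an unweighted Sobolev space $H^s$. For a general capillary coefficient, the best known lifespan was $\e^{-2}$. For large $s$ we obtain $\e^{-s/C}$ in dimensions $d\geqslant3$ and $\e^{-4+\delta}$ in dimension two, with explicit dependence on the Mach and Weber numbers. For $d\geqslant3$ we also prove that the constant state is in general unstable, however many derivatives are lost: some solutions reach size one in a fixed Sobolev norm before time $\e^{-Cs}$.
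\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the non-dimensional Euler--Korteweg equations in $\R^d$, $d\geqslant2$:
\begin{equation}\label{EK}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+c^2\nabla P(\rho)
=\kappa\rho\nabla\bigl\{K(\rho)\Delta\rho+\frac12K'(\rho)|\nabla\rho|^2\bigr\}.
\end{cases}
\end{equation}
The pressure $P$ and the capillary coefficient $K>0$ are smooth on $(0,\infty)$, with $K(1)=P'(1)=1$. The parameters $c$ and $\kappa$ are the inverses of the Mach and Weber numbers. All flows are irrotational, $u=\nabla\phi$, and their size is measured by
\[
\mathcal E_s(t):=\Bigl(\|u(t)\|_{H^s}^2+\|\sqrt{c^2-\kappa\Delta}\,(\rho(t)-1)\|_{H^s}^2\Bigr)^{1/2}.
\]
Our question is how long a solution exists and stays small when $\mathcal E_s(0)$ is small and no further spatial decay is assumed.

We begin with earlier work. The local theory is due to Benzoni-Gavage, Danchin and Descombes \cite{BGDD}. If $s>d/2+1$, $\mathcal E_s(0)<\infty$ and $\inf\rho(0)>0$, there is a unique maximal solution with $(\rho-1,u)\in C([0,T^*);H^{s+1}\times H^s)$. An irrotational solution continues past any finite time up to which $\rho$ stays in a compact subset of $(0,\infty)$ and $\|\Delta\rho\|_{L^\infty}+\|\dv u\|_{L^\infty}$ is integrable. Audiard and Haspot \cite{AH} proved global existence and stability for $d\geqslant3$ and small \emph{localized} irrotational data; see \cite{Aud} for flows with vorticity. Global results without localization are known for the Gross--Pitaevskii equation, which corresponds to the semilinear case $K=1/\rho$, when $d\geqslant4$ \cite{GNT} and, with angular regularity, when $d=3$ \cite{GHN}. They are also known for cubic quasilinear Schr\"odinger flows \cite{IT} and for gravity water waves \cite{IPT}. These results do not cover \eqref{EK}, which is in general quasilinear at the quadratic level and has three-wave resonances.

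Lower bounds for the lifespan of non-localized solutions of \eqref{EK} were given in \cite{BGDD,BDS,BGC}. For general $K$, the strongest is that of Kurabe, Takada and Yoshizawa \cite{KTY}. For an integer $s>d/2$ and $\mathcal E_s(0)\ll c$, they proved
\begin{equation}\label{KTY}
T^*\gtrsim\kappa^{\frac{q+1}{2(q-1)}}c^{\frac{2q}{q-1}}\mathcal H_s^{-\frac q{q-1}}
\qquad(2\leqslant q<\infty,\ (d,q)\neq(2,2)),
\end{equation}
where $\mathcal H_s$ is the analogue of $\mathcal E_s(0)$ with the additional weight $(c^2-\kappa\Delta)^{3/2}$. For data of size $\e$ this is at best $\e^{-2}$, whatever the regularity. Our first result replaces the exponent $2$ by an arbitrary one if $d\geqslant3$, and by any exponent below $4$ if $d=2$.

\begin{thm}\label{main}
Let $d\geqslant2$. There are $\sigma_*=\sigma_*(d)$ and, for each integer $\sigma\geqslant\sigma_*$, a constant $C_*=C_*(d,\sigma)$ with the following property. Let $A\geqslant0$ and $M\geqslant1$, with $M<4$ if $d=2$. Put $\theta=1-M/4$ if $d=2$ and $\theta=1$ if $d\geqslant3$, and let $s\geqslant C_*(M+A)/\theta$. Then there is $\e_0=\e_0(d,\sigma,s,M,A,K,P)>0$ such that, if $0<\e\leqslant\e_0$,
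\[
\e^A\leqslant\sk/c\leqslant\e^{-A}\qquad\text{and}\qquad
\mathcal E_s(0)\leqslant\e\min\{c,\sk\},
\]
the irrotational solution of \eqref{EK} satisfies
\[
T^*>T:=\frac{\e^{-M}}{\max\{c,\sk\}},\qquad
\sup_{0\leqslant t\leqslant T}\mathcal E_\sigma(t)\leqslant2\e\min\{c,\sk\}.
\]
\end{thm}

In view of \cite{AH}, one would like to take $T=\infty$ when $d\geqslant3$. Our second result shows that the theorem then becomes false.

\begin{thm}\label{inst}
Let $d\geqslant3$, $c=\kappa=1$ and $K'(1)\neq-1$. Let $s\geqslant\sigma\geqslant4d+40$ be integers. For every sufficiently small $\e>0$ there is an irrotational solution of \eqref{EK} with $H^\infty$ initial perturbation such that
\[
\mathcal E_s(0)\leqslant\e,\qquad\text{but}\qquad
\mathcal E_\sigma(t)\geqslant1\quad\text{for some }t<\min\{T^*,\e^{-40s/\sigma}\}.
\]
\end{thm}

Thus, for $d\geqslant3$, fixed large $\sigma$ and large $s$, the time for which all data with $\mathcal E_s(0)\leqslant\e$ keep $\mathcal E_\sigma<1$ lies between $\e^{-s/C}$ and $\e^{-Cs}$. The condition $K'(1)\ne-1$ says that the principal part of the equation varies to first order with the density. It holds for constant capillarity and fails for $K=1/\rho$.

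\begin{remk}
As in \cite{KTY}, let $c=\kappa^\alpha$ with $\kappa\to\infty$, and let $\mathcal E_s(0)$ stay bounded, here for every $s$. The bound \eqref{KTY} then tends to infinity for $3/8<\alpha<3/4$, at best like $\kappa^{\min\{4\alpha-3/2,\,3/2-2\alpha\}}$. Theorem \ref{main} applies with $\e\sim\kappa^{-\min\{\alpha,1/2\}}$ for \emph{every} $\alpha>0$. If $d\geqslant3$, it shows that $T^*$ grows faster than any power of $\kappa$. If $d=2$, it gives $T^*\gtrsim\kappa^{\min\{4\alpha-1/2,\,2-\alpha\}-\delta}$ for all $\delta>0$, so that $T^*\to\infty$ for $1/8<\alpha<2$.
\end{remk}

\begin{remk}
Theorem \ref{main} needs more derivatives than \eqref{KTY}, and does not replace it at low regularity. Theorem \ref{inst} disproves global stability, but we do not decide whether singularities form. Nor do we prove that the exponent $4$ is optimal for $d=2$.
\end{remk}

The proof of Theorem \ref{main} treats three ranges of frequencies differently.
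\begin{itemize}
\item Up to a small power of $1/\e$, resonant triples have transversal group velocities. We exploit this in a space of Bourgain type by a nonlinear Loomis--Whitney inequality \cite{BCW}, as was done for the Zakharov system in \cite{BHHT}. This yields a very accurate approximate solution.
\item At higher frequencies the energy can grow, but the wave action of the linearized flow is almost conserved. We prove this by an iteration from adiabatic theory; cf.\ \cite{Nen}.
\item At the highest frequencies we combine the gauge of \cite{BGDD} with an escape function in the spirit of Doi \cite{Doi}. We define it by optimizing over broken lines, so that no non-trapping condition is needed. The usual $L^1_tL^\infty_x$ control norm is thereby replaced by an $L^2_t$ norm of traces on curves.
\end{itemize}
For Theorem \ref{inst}, a small low-frequency wave forms an accelerating potential well, which carries a wave packet to high frequency. This is the phase stability principle of particle accelerators \cite{McM}.

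Sections 2, 3 and 4 contain the energy, space-time and linearized estimates. The two theorems are proved in Sections 5 and 6.

We end with the normalization and notation. Rescaling $t$ and $u$, we assume $\max\{c,\sk\}=1$. Then $T=\e^{-M}$, and $T$, $c^{-1}$, $\kappa^{-1/2}$ are all at most $\Xi:=\e^{-M-A}$. Put $m(r)=\sqrt{c^2+\kappa r^2}$, $H=|D|m(|D|)$ and
\[
v=c^{-1}\bigl(m(|D|)(\rho-1)+i|D|\phi\bigr),\qquad
Yv=\bigl(\rho-1,\ c^{-1}\sk\nabla\rho,\ c^{-1}u\bigr).
\]
The map $Y$ is a real-linear isometry in every $H^s$, and each component of $Yv$ is the real part of a bounded Fourier multiplier applied to $v$. We have $\mathcal E_s=c\|v\|_{H^s}$, so the smallness hypothesis of Theorem \ref{main} reads $\|v(0)\|_{H^s}\leqslant\e\sk$. Let $G''=P'/\rho$ with $G(1)=G'(1)=0$, and set
\[
e(y)=G(1+y_0)+\tfrac12K(1+y_0)|y_1|^2+\tfrac12(1+y_0)|y_2|^2,\qquad
\cN(y)=\nabla e(y)-y=O(|y|^2).
\]
The real adjoint of $Y$ is $Y^*y=m(|D|)^{-1}(cy_0-\sk\dv y_1)-i|D|^{-1}\dv y_2$, and \eqref{EK} becomes
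\begin{equation}\label{v}
i\partial_tv=H\bigl(v+Y^*\cN(Yv)\bigr).
\end{equation}
We write $\Pi_{\leqslant r}$, $\Pi_{>r}$ for sharp frequency projections, and fix a smooth $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The notation $X\lessapprox Z$ means $X\lesssim(\log\frac1\e)^CZ$. Implicit constants may depend on the fixed parameters and on the number of steps in an iteration, but never on $\e,c,\kappa$. The number $\e_0$ is chosen last.

\section{Energy Estimates}

Let $\gamma$ be a polygonal line with successive unit directions $\omega_j$; segments of length zero are allowed. Its turning is $\Theta(\gamma)=\sum_j|\omega_{j+1}-\omega_j|$. Integrating with respect to arc length, we define
\[
\|f\|_\Gamma^2:=\sup_{\Theta(\gamma)\leqslant1}\int_\gamma|f|^2.
\]
A line with $\Theta\leqslant1$ is a Lipschitz graph, so $\|f\|_\Gamma\lesssim\|f\|_{H^d}$. Any $\gamma$ can be cut at vertices into at most $1+\Theta(\gamma)/\eta$ pieces of turning at most $\eta$. The aim of this section is the following polynomial bound.

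\begin{lem}\label{energy}
There is $\sigma_*=\sigma_*(d)\geqslant d$ with the following property. Let $2n-1\geqslant\sigma_*$ and $T'\leqslant T$, and let $v\in C([0,T'];H^{2n+1})$ solve \eqref{v}, with
\[
\|v(0)\|_{H^{2n-1}}\leqslant1,\qquad\|v\|_{L^\infty_{T'}H^{\sigma_*}}\leqslant2\e,\qquad\|\nabla Yv\|_{L^2_{T'}\Gamma}\leqslant1.
\]
Then $\|v\|_{L^\infty_{T'}H^{2n-1}}\leqslant\Xi^{C_1}$, where $C_1=C_1(d,n)$.
\end{lem}

In this section the exponents $C$ in $\Xi^C$ depend only on $d$ and $n$.

\subsection{A Gauged Equation}
Following \cite{BGDD,AH}, put $a=\sqrt{\rho K(\rho)}$, $\ell=\int_1^\rho\sqrt{K(r)/r}\,dr$ and $\zeta=\phi+i\sk\ell$. Then
\[
\partial_t\zeta+\tfrac12\nabla\zeta\cdot\nabla\zeta+i\sk a\Delta\zeta+c^2G'(\rho)=0.
\]
Let $F=|\nabla Yv|$. Under the hypotheses of the lemma, $F$ is $1$-Lipschitz in $(t,x)$, and $|\nabla\rho|+\sk|\nabla^2\rho|+|\nabla^2\zeta|\lesssim F$. After applying $\Delta^n$, the terms with more than $2n$ spatial derivatives of $\zeta$ are
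\[
\bigl\{u\cdot\nabla+i\sk\bigl(a\Delta+(\nabla\ell+2n\nabla a)\cdot\nabla\bigr)\bigr\}\Delta^n\zeta.
\]
The gauge $\varphi=\rho^{1/2}a^{n-1/2}$ satisfies $2a\nabla\log\varphi=\nabla\ell+(2n-1)\nabla a$ and $|(\partial_t+u\cdot\nabla)\varphi|\lesssim F$. Hence $Z=\varphi\Delta^n\zeta$ solves
\begin{equation}\label{Z}
\partial_tZ+u\cdot\nabla Z-i\sk\,\mathcal PZ+\beta\im Z=\mathcal R_1+\mathcal R_2,\qquad\mathcal P=-\dv(a\nabla\,\cdot\,),
\end{equation}
where $\beta=c^2P'(\rho)/(\sk a)$ and
\[
|\mathcal R_1|\lesssim F|\nabla^{2n}\zeta|,\qquad\|\mathcal R_2\|_{L^2}\leqslant\Xi^C\|v\|_{H^{2n-2}}.
\]
Here $\mathcal R_1$ collects the remaining terms containing $\nabla^{2n}\zeta$. In $\mathcal R_2$ each factor carries at most $2n-1$ derivatives and each product at most $2n+2$, so its bound follows from the Gagliardo--Nirenberg inequality.

\subsection{An Auxiliary Lemma}

\begin{lem}\label{escape}
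Let $F\geqslant0$ be $1$-Lipschitz on $\R^d$ with $\|F\|_\Gamma<\infty$, and let $0<\delta,\eta<1$. There is a real $q\in C^\infty(\R^d\times\mathbb S^{d-1})$, whose derivatives of order $j$ are $O(\eta^{-2j})$, such that
\[
|q|+|\nabla_\omega q|\leqslant2\delta,\qquad
\omega\cdot\nabla_xq\geqslant F-\delta^{-1}\|F\|_\Gamma^2-C\eta.
\]
\end{lem}

\begin{proof}
We may assume $\lambda:=\delta^{-1}\|F\|_\Gamma^2>0$. Let $g=(F-\lambda)_+\leqslant F^2/\lambda$. Cutting $\gamma$ into pieces gives $\int_\gamma g\leqslant\delta(1+\Theta(\gamma))$ for every polygonal line. Define
\[
q_0(x,\omega)=\sup\Bigl\{\int_\gamma g-\delta\Theta(\gamma)\ :\ \gamma\text{ ends at }x\text{ with direction }\omega\Bigr\}.
\]
This function is lower semicontinuous and takes values in $[0,\delta]$. Appending a segment to $\gamma$ shows that
\[
|q_0(x,\omega)-q_0(x,\omega')|\leqslant\delta|\omega-\omega'|,\qquad
q_0(x+h\omega,\omega)\geqslant q_0(x,\omega)+\int_0^hg(x+r\omega)\,dr\quad(h>0).
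\]
Mollifying in $x$ at scale $\eta$ gives $q_1$ with $\omega\cdot\nabla_xq_1\geqslant g-C\eta$ and $|\nabla_xq_1|\lesssim\eta^{-1}$. Now average $q_1(x,O\omega)$ smoothly over rotations with $|O-I|\leqslant\eta^2$. This preserves the Lipschitz constant in $\omega$ and costs a further $O(\eta)$ in the lower bound.
\end{proof}

\subsection{Proof of Lemma \ref{energy}}
Put $\mathcal M=\|v\|_{L^\infty_{T'}H^{2n-1}}\|v\|_{L^\infty_{T'}H^{2n-2}}$, and call a quantity \emph{admissible} if it is $O(\Xi^C\mathcal M)$. In particular $\|Z\|_{L^2}\|Z\|_{H^{-1}}$ and $\|Z\|^2_{H^{-1/2}}$ are admissible. We use the symbolic calculus and the sharp G\aa rding inequality \cite[Section 18.1]{Hor}: if $p\in S^0_{1,0}$ is nonnegative for $|\xi|\geqslant1$, then $\re\langle p(x,D)f,f\rangle\geqslant-C|p|\,\|f\|_{H^{-1/2}}^2$ for a fixed seminorm $|p|$. Only finitely many derivatives of the coefficients enter, and this fixes $\sigma_*$.

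Let $\eta=1/T$, and divide $[0,T']$ into $O(T^2)$ intervals $I$ of length at most $\eta$. Choose $t_I\in I$ minimizing $\|F(t)\|_\Gamma$. Let $F_I$ be $F(t_I)$ mollified at scale $\eta$, so that $|F-F_I|\lesssim\eta$ on $I$. Apply Lemma \ref{escape} to $F(t_I)$ with a small fixed $\delta$, and let $Q$ have a smooth symbol equal to $|\xi|^{-1}q(x,\xi/|\xi|)$ for $|\xi|\geqslant1$. Since $a\geqslant3/4$ and $|\nabla a|\lesssim F$, the principal symbol of $i[\mathcal P,Q]$ satisfies
\[
2a\,\omega\cdot\nabla_xq-\nabla a\cdot(\nabla_\omega q-q\omega)\geqslant F_I-C\bigl(\|F(t)\|_\Gamma^2+\eta\bigr)\qquad(t\in I).
\]
The operators $Q$ and $[Q,u\cdot\nabla]$ have order $-1$. By \eqref{Z}, both $\langle QZ,Z\rangle$ and $\frac d{dt}\langle QZ,Z\rangle+\sk\langle i[\mathcal P,Q]Z,Z\rangle$ are therefore admissible. Integration by parts shows that $\int F_I(|\nabla^{2n}\zeta|^2-|\Delta^n\zeta|^2)\,dx$ is admissible too. Applying the G\aa rding inequality and summing over $I$, we obtain
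\begin{equation}\label{smooth}
\int_0^t\!\!\int F|\nabla^{2n}\zeta|^2\lesssim\int_0^t\bigl(\|F\|_\Gamma^2+\eta\bigr)\|Z\|_{L^2}^2+\Xi^C\mathcal M.
\end{equation}

By \eqref{Z}, up to admissible terms,
\begin{gather*}
\frac d{dt}\|Z\|_{L^2}^2=-\int\beta\im(Z^2)+O\Bigl(\int F|\nabla^{2n}\zeta|^2\Bigr),\\
\frac d{dt}\re\int\frac{\beta}{2\sk a}Z\,(1-\Delta)^{-1}Z=-\int\beta\im(Z^2).
\end{gather*}
The quantity differentiated in the second line is itself admissible. Subtracting the two lines, and using \eqref{smooth} and Gronwall's inequality, we get $\|Z(t)\|_{L^2}^2\leqslant\Xi^C(1+\mathcal M)$. Thus $\mathcal X=\|v\|_{L^\infty_{T'}H^{2n-1}}$ satisfies $\mathcal X^2\leqslant\Xi^C(1+\mathcal M)$. Interpolation with $L^2$ gives $\mathcal M\leqslant\mathcal X^{2-1/(2n-1)}$, and the lemma follows. \qed

\section{Space-Time Estimates}

For $L\in\{T^{-1},2T^{-1},4T^{-1},\dots\}$, let $Q_L$ restrict the time frequency $\mu$ of $e^{itH}v$ to $L/2<|\mu|\leqslant L$, or to $|\mu|\leqslant L$ if $L=T^{-1}$. For $t_0\in[0,T]$ we put
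\[
\|v\|_X=\sum_LL^{1/2}\|Q_Lv\|_{L^2_{t,x}},\qquad
\mathcal I_{t_0}f=\chi(t/T)\int_{t_0}^te^{-i(t-t')H}f(t')\,dt'.
\]
Note that $\e^{\theta-1}$ equals $T^{1/4}$ if $d=2$, and $1$ if $d\geqslant3$.

\begin{lem}\label{ST}
Let $1\leqslant r\leqslant1/\e$, and let $v_1,\dots,v_n\in X$ be supported in $|t|\leqslant2T$, $|\xi|\leqslant r$. For a fixed $n$-linear map $\mathsf n$ on $\R^{1+2d}$ with $n\geqslant2$,
\begin{align}
\|\mathcal I_{t_0}HY^*\mathsf n(Yv_1,\dots,Yv_n)\|_X&\lessapprox r^{(n-1)d}\kappa^{-1/2}\e^{\theta-1}\prod_j\|v_j\|_X,\label{multi}\\
\|\nabla Yv_1\|_{L^2_T\Gamma}&\lessapprox r^d\kappa^{-1/2}\e^{\theta-1}\|v_1\|_X.\label{curve}
\end{align}
\end{lem}

\subsection{Linear Estimates}
Each $v\in X$ can be written as $\int e^{it\mu}e^{-itH}f_\mu\,d\mu$ with $\int\|f_\mu\|_{L^2}d\mu\lesssim\|v\|_X$. Norm bounds for free waves therefore transfer to $X$. After conjugation by $e^{itH}$ and a rescaling of time, $X$ is $B^{1/2}_{2,1}(\R;L^2)$. This gives the standard facts that multiplication by $\chi(t/T)$ is bounded on $X$, that $\|\chi(t/T)e^{-itH}f\|_X\lesssim\|f\|_{L^2}$, and that $\|\mathcal I_{t_0}f\|_X\lesssim\sum_LL^{-1/2}\|Q_Lf\|_{L^2}$. Consequently, for every fixed $J$,
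\begin{equation}\label{duh}
\|\mathcal I_{t_0}f\|_X\lesssim T^{1/2}\|f\|_{L^2_{t,x}},\qquad
\|\mathcal I_{t_0}f\|_X\lessapprox\sup_{\|g\|_X\leqslant1}\Bigl|\iint f\bar g\Bigr|+\e^J\|f\|_{L^2_{t,x}}.
\end{equation}

On each dyadic frequency block, $e^{-itH}$ maps $L^1$ to $L^\infty$ with norm $O((\sk|t|)^{-d/2})$; see \cite{GNT} and \cite[Section 3.2]{KTY}. With Bernstein's inequality and the $TT^*$ argument this gives
\begin{equation}\label{str}
\|v_j\|^2_{L^2_tL^\infty_x}\lessapprox\kappa^{-1/2}r^{d-2}\|v_j\|_X^2,\qquad
\|e^{-itH}f\|_{L^4_{t,x}}^4\lesssim\kappa^{-1/2}\|f\|_{L^2}^4\quad\text{if }d=2.
\end{equation}
If $d\geqslant3$ and $\hat f$ is supported in a cube of side $l\ll k$ on which $|\xi|\sim k$, then
\begin{equation}\label{cube}
\|e^{-itH}f\|_{L^4_{t,x}}^4\lesssim k\,m(k)^{-1}l^{d-2}\|f\|_{L^2}^4.
\end{equation}
Indeed, by Plancherel's theorem it suffices to bound $\int\delta_0(H(\eta)+H(\xi-\eta)-\mu)\,d\eta$, where $\eta$ and $\xi-\eta$ lie in the cube and $\delta_0$ is the Dirac mass. On two-dimensional slices orthogonal to the center of the cube, the phase has Hessian $\gtrsim m(k)/k$. Polar coordinates about its minimum bound each slice by $Ck/m(k)$.

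As a radial function, $H$ satisfies $H'(r)\sim m(r)$ and $H''(r)\sim\kappa r/m(r)$. Given a frequency $k$ and a unit vector $\omega$, we write
\[
m=m(k),\quad\vt=\frac{\sk k}m,\quad\Lambda_\omega=k\bigl(\omega\otimes\omega+\vt(I-\omega\otimes\omega)\bigr),\quad
h(\zeta)=\frac{H(\Lambda_\omega\zeta)-ck\,\omega\cdot\zeta}{mk\vt^2}.
\]
Suppose that $\xi=\Lambda_\omega\zeta$ satisfies $|\xi|\lesssim k$ and $|\xi/|\xi|-\omega|\lesssim\vt$. Then $H'-c\lesssim m\vt^2$, $H''\lesssim m\vt^2/k$ and $H'\lesssim m$ at $\xi$, whence
\begin{equation}\label{h}
|\nabla h(\zeta)|\lesssim1,\qquad|\nabla^2h(\zeta)|\lesssim k/|\xi|.
\end{equation}

\subsection{Proof of \eqref{multi}}
If $n\geqslant3$, we estimate the nonlinearity in $L^1_tL^2_x$. We place two factors in $L^2_tL^\infty_x$ by \eqref{str}, one in $L^\infty_tL^2_x$ and the others in $L^\infty_{t,x}$, and apply \eqref{duh}.

Let $n=2$. By \eqref{duh} we must estimate $\mathcal T=\iint v_1^\pm v_2^\pm v_3^\pm$, where $v^+=v$ and $v^-=\bar v$, allowing for a factor $H$ on $v_3$. Frequencies below $T^{-1}$ are handled by Bernstein's inequality. At a logarithmic cost we may thus assume that the three frequencies are dyadic, the largest being $k\lesssim r$ and the smallest $k'$. Normalize $\|v_j\|_X=1$. We claim that
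\begin{equation}\label{tri}
|\mathcal T|^2\lesssim\frac{(k')^{d-3}}{\kappa k}\quad(d\geqslant3),\qquad
|\mathcal T|^2\lesssim\min\Bigl\{\frac1{\kappa\vt kk'},\frac{Tk'}{\sk k}\Bigr\}\quad(d=2).
\end{equation}
For $d\geqslant3$ this gives $mk|\mathcal T|\lesssim r^d\kappa^{-1/2}$. For $d=2$ the geometric mean gives $mk|\mathcal T|\lesssim m^{5/4}k^{1/4}T^{1/4}\kappa^{-1/2}$. So \eqref{tri} implies \eqref{multi}.

\emph{The bound containing $T$.} It suffices to show that the product of normalized free waves of frequencies $k$ and $k'$ has squared $L^2_{t,x}$ norm $O(k'/(m\vt))$. If $k'\sim k$, use \eqref{str}. If $k'\ll k$, we bound $\int_{|\eta|\sim k'}\delta_0(\Psi-\mu)\,d\eta$, where $\Psi=H(\xi-\eta)+H(\eta)$. Use polar coordinates $(\varrho,\alpha)$ for $\eta$, with $\alpha$ measured from $\xi$. Then $|\partial_\alpha\Psi|\sim mk'|\sin\alpha|$, while for $|\sin\alpha|\ll\vt$,
\[
|\partial_\varrho\Psi|\geqslant H'(|\xi-\eta|)-H'(\varrho)-Cm\sin^2\alpha\gtrsim m\vt^2.
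\]
Each of the regions $|\sin\alpha|\gtrsim\vt$ and $|\sin\alpha|\ll\vt$ contributes $O(k'/(m\vt))$.

For the other bounds we may assume $v_j=Q_{L_j}v_j$. Put $\Omega=mk'\vt^2$, and let $\delta$ be a small constant.

\emph{The case $\max L_j\geqslant\delta\Omega$.} Decompose the frequencies into cubes whose side is a small multiple of $k'$. Place the factor with the largest $L_j$ in $L^2$ and the others in $L^4$. Then \eqref{str}, \eqref{cube} and the monotonicity of $k/m(k)$ give \eqref{tri}.

\emph{The case $\max L_j<\delta\Omega$.} The three signs cannot agree. By superposition and symmetry it suffices to bound
\begin{equation}\label{res}
\iint f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)\,\delta_0(H_3-H_1-H_2-\mu)\,d\xi_1d\xi_2.
\end{equation}
Here $\xi_3=\xi_1+\xi_2$, $r_j=|\xi_j|$, $H_j=H(r_j)$, $r_2\leqslant r_1$, $|\mu|\leqslant3\delta\Omega$, and the $f_j\geqslant0$ have unit $L^2$ norm. On the support, $r_3\geqslant r_1-C\delta k'$, so $r_1\sim r_3\sim k$ and $r_2\sim k'$. Moreover,
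\[
H(r_1+r_2)-H_1-H_2=\sum_{j=1,2}r_j\bigl(m(r_1+r_2)-m(r_j)\bigr)\sim\Omega.
\]
Hence $r_1+r_2-r_3\sim k'\vt^2$. By the law of cosines, the angle between $\xi_1$ and $\xi_2$ is $O(\vt)$, and $|\xi_1\wedge\xi_2|\sim kk'\vt$. By orthogonality we may restrict all three frequencies to a cone of aperture $O(\vt)$ about some $\omega$. Put $\zeta_j=\Lambda_\omega^{-1}\xi_j$, $\varsigma=k'/k$ and $p_j=\nabla h(\zeta_3)-\nabla h(\zeta_j)$. We claim that
\begin{equation}\label{trans}
|p_1|\lesssim\varsigma,\qquad|p_2|\lesssim1,\qquad|p_1\wedge p_2|\gtrsim\varsigma.
\end{equation}
The upper bounds follow from \eqref{h}. For the lower bound, let $S(x)=\sqrt{c^4+4\kappa x^2}$, $b(x)=x/S(x)$ and $b_j=b(H_j)$. Then $\nabla H(\xi_j)=\xi_j/b_j$, and so
\[
|p_1\wedge p_2|=\frac{|b_1+b_2-b_3|}{b_1b_2b_3}\,\frac{|\Lambda_\omega\xi_1\wedge\Lambda_\omega\xi_2|}{(mk\vt^2)^2}.
\]
Here $b_1\sim b_3\sim k/m$. Since $\xi_1$ lies in the cone, $|\Lambda_\omega\xi_1\wedge\Lambda_\omega\xi_2|\gtrsim k^2\vt|\xi_1\wedge\xi_2|$. Finally,
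\[
b_1+b_2-b(H_1+H_2)\geqslant b_2\Bigl(1-\frac{S(H_2)}{S(H_1+H_2)}\Bigr)\geqslant\frac{2\kappa H_1^2\,b_2}{S(H_1+H_2)^2}\gtrsim\vt^2b_2,
\]
whereas $|b_3-b(H_1+H_2)|\lesssim\delta\Omega m^{-2}\lesssim\delta\vt^2b_2$. This proves \eqref{trans}.

By orthogonality we now restrict each $\zeta_j$ to a cube of side $\delta'\varsigma$, with $\delta'$ small, and fix $p_1,p_2$ at one point of the support. In the new variables the phase is $\Psi(\zeta_1,\zeta_2)=h(\zeta_1+\zeta_2)-h(\zeta_1)-h(\zeta_2)-\mu'$. Following \cite{KSt,KS}, apply the Cauchy--Schwarz inequality first in $\zeta=\zeta_1+\zeta_2$ and then on each fiber. This bounds the square of \eqref{res} by
\[
\frac{\det\Lambda_\omega}{(mk\vt^2)^2}\ \sup_{\zeta_1,\zeta_2}\int\delta_0\bigl(\Psi(\zeta-\zeta_2,\zeta_2)\bigr)\,\delta_0\bigl(\Psi(\zeta_1,\zeta-\zeta_1)\bigr)\,d\zeta.
\]
The integral is over a convex set of diameter $O(\varsigma)$. By \eqref{h}, the two phases have gradients $p_1+O(\delta'\varsigma)$ and $p_2+O(\delta')$ there. On each slice parallel to $p_1,p_2$ they therefore define an injective map with Jacobian $\gtrsim\varsigma$. So the integral is $O(\varsigma^{d-3})$, and the whole expression is $O((\vt k')^{d-3}/(\kappa k))$. This proves \eqref{tri}. \qed

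\subsection{Proof of \eqref{curve}}
Frequencies below $T^{-1}$ are handled by $\|f\|_\Gamma\lesssim\|f\|_{H^d}$. Let $f$ have unit $L^2$ norm and dyadic frequency $k\in[T^{-1},r]$. Let $\gamma_t$ be a piecewise constant family of polygonal lines with $\Theta(\gamma_t)\leqslant\delta\vt$, extended to infinity at both ends. It suffices to show that
\begin{equation}\label{curve2}
\int_0^T\!\!\int_{\gamma_t}|e^{-itH}f|^2\,dt\lessapprox
\begin{cases}(kT/m)^{1/2}\vt^{-1}&(d=2),\\ k^{d-2}(m\vt)^{-1}&(d\geqslant3).\end{cases}
\end{equation}
Indeed, the gradient costs $k^2$, and cutting a line of turning $1$ into pieces costs $\vt^{-1}$. The resulting bounds are $k^{1/2}m^{3/2}T^{1/2}/\kappa$ and $k^{d-2}m/\kappa$, as required.

\emph{Reduction.} Use a partition of unity into sectors of aperture $\delta\vt$ and radial width $\delta k$, and split it into $O(1)$ families. We may then replace $f$ by $\sum_\omega\chi_\omega(D)f$, where the $\omega$ are $\vt$-separated and the $\chi_\omega$ have disjoint supports. Each $\chi_\omega\circ\Lambda_\omega$ is a uniformly smooth bump on a small ball. In coordinates with $\omega=(1,0,\dots,0)$,
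\[
h(\zeta)=\frac{\varrho^3}{c_0+\sqrt{c_0^2+\vt^2\varrho^2}}+\frac{c_0|\zeta'|^2}{\varrho+\zeta_1},\qquad
\varrho^2=\zeta_1^2+\vt^2|\zeta'|^2,\quad c_0=\sqrt{1-\vt^2}.
\]
On that ball $h$ is smooth with positive definite Hessian for all $\vt\in[0,1]$, including $\vt=0$, and hence uniformly in $\vt$. We extend it from the ball to a uniformly convex function on $\R^d$ that is quadratic at infinity. Let $h^*$ be its Legendre transform.

Let $e_t$ be the initial direction of $\gamma_t$. The line $\Lambda_\omega\gamma_t$ has turning $O(\delta)$. Splitting the sum into $O(1)$ parts again, we may restrict it to the set $S(t)$ of those $\omega$ for which $\Lambda_\omega e_t$ points into a fixed cap of radius $\delta$. By the $TT^*$ argument, we must estimate the operator $\mathcal K\colon L^2(\gamma_{t'})\to L^2(\gamma_t)$ with kernel
\[
\sum_{\omega\in S(t)\cap S(t')}\mathcal K_\omega(x-y),\qquad
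\mathcal K_\omega(x)=\int e^{i(x\cdot\xi-(t-t')H)}\chi_\omega^2\,d\xi.
\]

\emph{One sector.} Put $\tau=mk\vt^2(t-t')$ and $w_\omega(x)=\langle\Lambda_\omega(x-c(t-t')\omega)/\langle\tau\rangle\rangle^{-2d}$. With all integrals over $\gamma_t\times\gamma_{t'}$, we claim that
\begin{equation}\label{one}
\Bigl|\iint\mathcal K_\omega(x-y)g(x)\tilde g(y)\Bigr|\lessapprox\frac{k^d\vt^{d-1}}{\langle\tau\rangle^{(d+1)/2}}
\Bigl(\iint w_\omega(x-y)|g(x)|^2\Bigr)^{\frac12}\Bigl(\iint w_\omega(x-y)|\tilde g(y)|^2\Bigr)^{\frac12}.
\end{equation}
For $|\tau|\leqslant1$ this follows from $|\mathcal K_\omega|\lesssim k^d\vt^{d-1}w_\omega$. For $|\tau|\geqslant1$, stationary phase gives
\[
\mathcal K_\omega(x)=k^d\vt^{d-1}|\tau|^{-d/2}e^{i\tau h^*(z)}b(z),\qquad z=\Lambda_\omega(x-c(t-t')\omega)/\tau,
\]
with $b$ bounded in the Schwartz class. Apply $\Lambda_\omega/\tau$ to both curves, and translate one of them so that $z$ becomes $x-y$. Up to bounded factors this multiplies each arc length by a constant, which affects both sides of \eqref{one} equally. Cut the new curves into unit arcs. For arcs $I\ni x$ and $I'\ni y,y'$, the derivative of $h^*(x-y')-h^*(x-y)$ along $I$ is
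\[
\dot x\cdot\Bigl(\int_0^1\nabla^2h^*\bigl(x-y+r(y-y')\bigr)\,dr\Bigr)(y-y').
\]
All tangents of both curves are within $O(\delta)$ of one direction. This derivative therefore has constant sign, size $\sim|y-y'|$ and total variation $O(|y-y'|)$. One integration by parts gains the factor $\langle\tau(y-y')\rangle^{-1}$. By the $T^*T$ argument and Schur's test, the kernel $e^{i\tau h^*(x-y)}b(x-y)$ has norm $\lessapprox|\tau|^{-1/2}\langle\operatorname{dist}(I,I')\rangle^{-2d}$ from $L^2(I')$ to $L^2(I)$. Summing over $I,I'$ by the Cauchy--Schwarz inequality gives \eqref{one}.

\emph{Summation over sectors.} Let $\gamma$ be any line of turning at most $\delta\vt$, with initial direction $e$. Put $\alpha=\min\{1,\vt\langle\tau\rangle/|\tau|\}$, so that $\alpha\geqslant\vt$. Then
\begin{equation}\label{count}
\sum_\omega\int_\gamma w_\omega\lessapprox\langle\tau\rangle k^{-1}\vt^{1-d}\alpha^{d-2}.
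\end{equation}
To see this, consider the ellipsoids $|\Lambda_\omega(x-c(t-t')\omega)|\leqslant2^j\langle\tau\rangle$ for a fixed $j\geqslant0$. Each meets $\gamma$ in length $\lesssim2^j\langle\tau\rangle k^{-1}(\vt+|\omega\cdot e|)^{-1}$. This suffices if $\vt\geqslant1/2$, so assume $\vt<1/2$, in which case $c\sim m$. The ellipsoids have diameter $O(2^j\langle\tau\rangle/(k\vt))$, and all chords of $\gamma$ make an angle $O(\vt)$ with $\pm e$. Hence, for those ellipsoids that meet $\gamma$, the projections of $\omega$ on $e^\perp$ lie in one ball of radius $O(2^j\alpha)$. Grouping these $\omega$ according to the value of $\omega\cdot e$ gives
\[
\sum(\vt+|\omega\cdot e|)^{-1}\lesssim\vt^{1-d}(2^j\alpha)^{d-2}\log(2/\vt).
\]
Summing in $j$ with the weights $2^{-2dj}$ proves \eqref{count}.

By \eqref{one}, \eqref{count} and the Cauchy--Schwarz inequality, $\|\mathcal K\|\lessapprox k^{d-1}\langle\tau\rangle^{-(d-1)/2}\alpha^{d-2}$. This is at most $k|\tau|^{-1/2}$ if $d=2$, and at most $k^{d-1}\min\{1,\vt/|\tau|\}$ if $d\geqslant3$. Integration over $|t-t'|\leqslant T$ gives \eqref{curve2}. \qed

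\section{Estimates for the Linearized Equation}

From now on $R=\e^{-\nu}$ with $0<\nu\leqslant\theta/(10d)$, and $\cN_*$ denotes a Taylor polynomial of $\cN$ of sufficiently high degree. If $V,w\in X$ are supported in $|t|\leqslant2T$, $|\xi|\leqslant R^4$, and $\|V\|_X\lesssim\e\sk$, then \eqref{multi} gives
\begin{equation}\label{contr}
\|\mathcal I_{t_0}HY^*\cN_*'(YV)Yw\|_X\leqslant\e^{\theta/2}\|w\|_X.
\end{equation}
We call $V$ an \emph{approximate solution of order $J$} if it is supported in $|t|\leqslant2T$, $|\xi|\lesssim R$, and
\[
\|V\|_X\lesssim\e\sk,\qquad\|\partial_t^jV\|_{L^\infty_TL^2}\lesssim_j\e R^{2j},\qquad
\|i\partial_tV-H(V+Y^*\cN(YV))\|_{L^\infty_TL^2}\lesssim\e^J.
\]

\begin{lem}\label{lin}
Let $V$ be an approximate solution of order $J$, and let $B=Y^*\cN'(YV)Y$. Let $I=[t_0,t_1]\subset[0,T]$, and let $w\in C(I;H^2)$ solve
\[
i\partial_tw=H(w+Bw)+f+f^\sharp,\qquad\Pi_{\leqslant R^4}f^\sharp=0.
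\]
Then
\[
\|w\|_{L^\infty_IH^{-1}}\lesssim T^3\mathfrak d+\|H^{-1/2}f^\sharp\|_{L^1_IL^2},\qquad
\mathfrak d:=\|w(t_0)\|_{L^2}+\|f\|_{L^\infty_IL^2}+\e^J\|w\|_{L^\infty_IH^2}.
\]
\end{lem}

\begin{proof}
We replace $\cN$ by $\cN_*$ in $B$ and absorb the error in $f$. Then $B$ is a symmetric real-linear operator that changes frequencies by at most $CR$. It is bounded on $H^1$, and $\|\partial_t^jB\|\lesssim\e^{1/2}R^{2j}$ in the operator norm of $L^2$.

\emph{Low frequencies.} Let $x(r)$ be the infimum of the $X$ norms of the extensions of $\Pi_{\leqslant r}w|_I$. By \eqref{contr} and \eqref{duh},
\[
x(r)\lesssim T\mathfrak d+\e^{\theta/2}x(r+CR)\quad(r\leqslant2R^3),\qquad
x(2R^3)\lesssim T\mathfrak d+TR^6\|w\|_{L^\infty_IL^2}.
\]
Iterating the first inequality a fixed number of times gives $\|\Pi_{\leqslant R^3}w\|_{L^\infty_IL^2}\lesssim T\mathfrak d$.

\emph{High frequencies.} Frequencies above $\e^{-J}$ contribute $O(\mathfrak d)$ in $H^1$. Let $\Pi$ be the projection on $R^3<|\xi|\leqslant\e^{-J}$. It remains to bound $W=\Pi w$, which solves
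\[
\partial_tW=\mathcal AW+g,\qquad\mathcal A=-iH(1+\Pi B\Pi),\qquad
\|H^{-1/2}g\|_{L^1_IL^2}\lesssim T^2R^3\mathfrak d+\|H^{-1/2}f^\sharp\|_{L^1_IL^2}.
\]
All operators below act on the range of $\Pi$, where $R^3\leqslant H\lesssim\e^{-2J}$. Write $\mathcal A=-iH+\mathcal A_1+\mathcal A_2$, with $\mathcal A_1$ complex-linear and $\mathcal A_2$ antilinear. For an antilinear operator $Z(t)$ we have
\begin{equation}\label{conj}
\dot Z+(1+Z)\mathcal A=(-iH+\mathcal A_1+Z\mathcal A_2)(1+Z)+E(Z),
\end{equation}
where
\[
E(Z)=\dot Z+\mathcal A_2+i(HZ+ZH)+Z\mathcal A_1-\mathcal A_1Z-Z\mathcal A_2Z
\]
is antilinear. We make $E(Z)$ small by iteration. The operator $\mathcal S(E)=\int_0^\infty e^{-rH}Ee^{-rH}dr$ solves $H\mathcal S(E)+\mathcal S(E)H=E$. Put $\|Z\|_*=\|Z\|+\|H^{-1}ZH\|$. Since $\int_0^\infty\|He^{-rH}\|\,dr\lessapprox1$, we have $\|\mathcal S(E)\|_*\lessapprox\|H^{-1}E\|$. Define $Z_0=0$, $E_n=E(Z_n)$, $D_n=i\mathcal S(E_n)$ and $Z_{n+1}=Z_n+D_n$. Then
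\[
E_{n+1}=\dot D_n+D_n\mathcal A_1-\mathcal A_1D_n-D_n\mathcal A_2Z_{n+1}-Z_n\mathcal A_2D_n.
\]
Using $\|H^{-1}\|\leqslant R^{-3}$ and $\|H^{-1}\partial_t^j\mathcal A_{1,2}\|\lesssim\e^{1/2}R^{2j}$, we find by induction that
\[
\|H^{-1}\partial_t^jE_n\|+\|\partial_t^jD_n\|_*\lessapprox\e^{1/2}R^{2j-n}.
\]
Take $Z=Z_n$ with $n$ large. By interpolation, $\|H^{-1/2}ZH^{1/2}\|\leqslant\|Z\|_*\ll1$.

Let $\mathcal J=(1+Z)^{-1}i(1+Z)$. The first factor on the right of \eqref{conj} commutes with $i$, and so $\dot{\mathcal J}=[\mathcal A,\mathcal J]+O(\|E_n\|)$. Since $B$ is symmetric, the flow of $\mathcal A$ preserves the form $\re\langle iH^{-1}\cdot,\cdot\rangle$. It follows that $\mathcal Q=\re\langle iH^{-1}W,\mathcal JW\rangle$ satisfies
\[
\mathcal Q\sim\|H^{-1/2}W\|_{L^2}^2,\qquad
|\dot{\mathcal Q}|\lesssim\e^{-4J}R^{-n}\mathcal Q+\|H^{-1/2}g\|_{L^2}\mathcal Q^{1/2}.
\]
Choose $n$ so that $\e^{-4J}R^{-n}\leqslant1/T$. Gronwall's inequality finishes the proof, because $H^{1/2}\lesssim\langle D\rangle$ and $R^3\leqslant T$.
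\end{proof}

\section{Proof of Theorem \ref{main}}

Let $C_1$ be the constant of Lemma \ref{energy} for $2n-1=4\sigma+3$. Put $\nu=\theta/(10\sigma)$, $C_2=C_1+6$ and $J=2C_2(M+A)$, so that $\e^J=\Xi^{-2C_2}$. We choose $C_*$ so that the hypothesis on $s$ implies $s\geqslant4\sigma+5+J/\nu$.

We first construct an approximate solution. Define
\[
V_0=\chi(t/T)e^{-itH}\Pi_{\leqslant R}v(0),\qquad V_{j+1}=V_0-i\mathcal I_0HY^*\cN_*(YV_j).
\]
Since $\cN_*$ is a polynomial, $V_j$ is supported in $|\xi|\leqslant C_jR$. By \eqref{contr}, $\|V_{j+1}-V_j\|_X\lesssim\e^{(j+1)\theta/2}\e\sk$. The bounds on time derivatives follow from the equation for $V_{j+1}$ by induction. Hence $V=V_j$ is an approximate solution of order $J$ for some fixed $j$. Since $R^\sigma\e^{\theta/2}\ll1$, and by \eqref{curve},
\[
\|V\|_{L^\infty_TH^\sigma}\leqslant\tfrac32\e\sk,\qquad\|V\|_{L^\infty_TH^{4\sigma+3}}\leqslant1,\qquad\|\nabla YV\|_{L^2_T\Gamma}\leqslant\tfrac12.
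\]

The difference $w=v-V$ satisfies $\|w(0)\|_{H^\sigma}\leqslant R^{\sigma-s}\leqslant\Xi^{-2C_2}$. Suppose that $T'\leqslant T$, $T'<T^*$ and
\begin{equation}\label{boot}
\|w\|_{L^\infty_{T'}H^\sigma}\leqslant\Xi^{-C_2}.
\end{equation}
Then $\|v\|_{L^\infty_{T'}H^\sigma}\leqslant2\e\sk$ and $\|\nabla Yv\|_{L^2_{T'}\Gamma}\leqslant1$. Lemma \ref{energy} gives $\|w\|_{H^{4\sigma+3}}\lesssim\Xi^{C_1}$ on $[0,T']$. Also, $w$ solves the equation of Lemma \ref{lin} with $f^\sharp=0$ and $\|f\|_{L^2}\lesssim\e^J+\|w\|_{H^\sigma}^2$. Hence $\|w\|_{H^{-1}}\lesssim\Xi^{3-2C_2}$. By interpolation,
\[
\|w\|_{H^\sigma}\leqslant\|w\|_{H^{-1}}^{3/4}\|w\|_{H^{4\sigma+3}}^{1/4}\lesssim\Xi^{(9+C_1-6C_2)/4}\ll\Xi^{-C_2}.
\]
This improves \eqref{boot}. By continuity, \eqref{boot} holds for every $T'\leqslant T$ with $T'<T^*$. The continuation criterion of \cite{BGDD} then gives $T^*>T$, and the bound on $\mathcal E_\sigma$ has been shown along the way. \qed

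\section{Proof of Theorem \ref{inst}}

Here $c=\kappa=\theta=1$, and $a_1:=a'(1)=(1+K'(1))/2\neq0$. We use Sections 3 and 4 with
\[
T_0=\e^{-20},\qquad T_1=T_0^{2(s+1)/(\sigma+1)},\qquad T=T_1/\e,\qquad\nu=1/(10s).
\]
The solution will start at time $T_0$. A function is called \emph{negligible} if it can be made $O(\e^J)$ in $L^\infty_TL^2$, together with any prescribed number of spatial derivatives, for any prescribed $J$, by running the iterations below long enough. Fixed powers of $T$ do not affect this notion.

For $U=(\rho-1,\phi)$ we write $\sv(U)$ for the corresponding $v$. The system takes the form $\partial_tU=\mathcal F(U)$, where
\[
\mathcal F(U)=\bigl(-\dv(\rho\nabla\phi),\ K\Delta\rho+\tfrac12K'|\nabla\rho|^2-\tfrac12|\nabla\phi|^2-G'(\rho)\bigr).
\]

\subsection{An Accelerating Well}
Write $x=(x_1,x')$. The well will be centered at $(t^{9/5},0)$. Let $\st(x_1)$ be smooth and nondecreasing, with all derivatives $O(T_0^{-4/5})$, and equal to $x_1^{5/9}$ for $x_1\geqslant(T_0/4)^{9/5}$. Put $\tau=t-\st(x_1)$. In the coordinates $(\st,\tau,x')$,
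\[
\partial_t=\partial_\tau,\qquad\partial_1=\tfrac59\st^{-4/5}(\partial_\st-\partial_\tau).
\]
Let $\fS^p$ be the class of smooth functions supported in $T_0/2\leqslant\st\leqslant2T_1$, $|x'|\leqslant2$ that satisfy $|\partial_\st^j\partial^\alpha_{\tau,x'}f|\lesssim\st^{p-j}$ for $|\tau|\leqslant2$. Choose $U_0\in\fS^{-1}$, independent of $\tau$, such that
\[
U_0=\frac{|x'|^2}{a_1\st}\Bigl(1,-\frac4{5(d-1)}\Bigr)\qquad\text{for }|x'|\leqslant1,\quad T_0-2\leqslant\st\leqslant T_1+2.
\]
Define $U_{n+1}=U_0+\int_0^\tau\mathcal F(U_n)\,d\tau$. The class $\mathfrak I_n=\sum_{i+j=n}\tau^i\fS^{-1-4j/5}$ is stable under $\nabla_x$, and $\int_0^\tau$ maps it into $\mathfrak I_{n+1}$. By induction, $U_n-U_{n-1}$ and $\partial_tU_n-\mathcal F(U_n)$ belong to $\mathfrak I_n$.

Let $U^\flat=\chi(\tau)U_n$ with $n$ large. Its error $\mathsf f=\partial_tU^\flat-\mathcal F(U^\flat)\in\fS^{-1}$ is supported in $|\tau|\leqslant2$ and is negligible for $|\tau|\leqslant4/R$. Up to a negligible term, therefore,
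\[
\mathsf f=\mathsf f_++\mathsf f_-,\qquad\mathsf f_\pm=\mathbf 1_{\{\pm\tau>0\}}\bigl(1-\chi(R\tau/2)\bigr)\mathsf f.
\]
Modulo $\fS^{-2}$, the first two $\tau$-derivatives of $U^\flat$ at $\tau=0$ are given by the linear system $\partial_\tau\rho=-\Delta_{x'}\phi$, $\partial_\tau\phi=(\Delta_{x'}-1)(\rho-1)$. Hence, for $T_0\leqslant t\leqslant T_1$ and $|\tau|,|x'|\leqslant1$,
\begin{equation}\label{well}
a(\rho^\flat)-1\in t^{-1}\bigl(|x'|^2+\tfrac85\tau+(d-1)\tau^2\bigr)+|x'|^4\fS^{-2}+\tau\fS^{-2}+\tau^3\fS^{-1}.
\end{equation}

\begin{lem}\label{pump}
For every $J$ there is an approximate solution $V$ of order $J$ with $\|V\|_X\lessapprox\e^2$, such that $YV-Y\sv(U^\flat)$ is negligible on $\{|\tau|\leqslant1/R\}$.
\end{lem}

\begin{proof}
We have $Ye^{-itH}=e^{t\mathcal D}Y$, where $\mathcal D=-YiHY^*$ is the skew-adjoint differential operator
\[
\mathcal Dy=(-\dv y_2,\ -\nabla\dv y_2,\ \nabla\dv y_1-\nabla y_0).
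\]
Thus $y=Ye^{-itH}g$ satisfies $\partial_t|y|^2=\dv j$ with $|j|\lesssim|y|(|y|+|\nabla y|)$. Let $C_0\leqslant T$ be the best constant in
\[
\int_0^T\!\!\int\langle\tau\rangle^{-2}|y|^2\leqslant C_0\|g\|_{L^2}^2,\qquad g=\Pi_{\leqslant2R}g.
\]
Multiplying the conservation law by $\arctan\tau$ gives $C_0\lesssim1+RT_0^{-4/5}C_0$, so $C_0\lesssim1$. Let $\Pi=\chi(|D|/R)$. By \eqref{duh} and duality, for $\mathsf g=\mathsf f_\pm$, and for any $\mathsf g\in\fS^{-1}$ supported in $|\tau|\leqslant2$,
\[
\|\mathcal I_{t_0}\Pi\sv(\mathsf g)\|_X\lessapprox\|\mathsf g\|_{L^2_tH^1_x}\lesssim\Bigl(\int_{T_0/2}^\infty\st^{-2+4/5}\,d\st\Bigr)^{1/2}\sim\e^2.
\]
Applying this to the error of $U^\flat$ in the linear system, we see that $V^\flat=\Pi\sv(U^\flat)$ has $X$ norm $\lessapprox\e^2$. It differs negligibly from $\sv(U^\flat)$, because $U^\flat(t)$ is bounded in every Sobolev space.

We remove $\mathsf f_+$ by solving forward in time, and $\mathsf f_-$ by solving backward. With $t_+=0$ and $t_-=T$, let $V^\pm$ be a high iterate, starting from $0$, of the map
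\[
W\longmapsto-\mathcal I_{t_\pm}\bigl[iHY^*\{\cN_*(YV^\flat+YW)-\cN_*(YV^\flat)\}+\Pi\sv(\mathsf f_\pm)\bigr].
\]
By \eqref{contr}, $\|V^\pm\|_X\lessapprox\e^2$, and $V^\pm$ is a fixed point up to a negligible error. Its frequency support and time derivatives are controlled as in Section 5.

After smooth truncation to $|\xi|\lesssim R$, the kernel of $e^{t\mathcal D}$ is $O(R^d(1+R|t|)^j|x|^{-j})$ for every $j$, and each derivative costs a factor $R$. On the other hand, if $t\geqslant\tilde t$ and $\tau(t,x)\leqslant\tau(\tilde t,\tilde x)-\eta$, then $|x-\tilde x|\gtrsim T_0^{4/5}(t-\tilde t+\eta)$. Take $\eta$ to be a small multiple of $1/R$. Since $\mathsf f_+$ is supported in $\tau\geqslant2/R$, induction over the iterates shows that $YV^+$ is negligible on $\{\tau\leqslant1/R\}$. In the same way, $YV^-$ is negligible on $\{\tau\geqslant-1/R\}$. Products containing both are therefore negligible everywhere, and $V=V^\flat+V^++V^-$ has the required properties.
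\end{proof}

\subsection{A Trapped Wave Packet}
Let $N(t)=\frac9{10}t^{4/5}$, which is half the speed of the well.

\begin{lem}\label{packet}
There is a solution $w^\sharp$ on $I=[T_0,T_1]$ of the equation in Lemma \ref{lin}, with $V$ from Lemma \ref{pump}, such that $f$ is negligible and
\[
\|H^{-1/2}f^\sharp\|_{L^1_IL^2}\lesssim\e,\qquad
\|w^\sharp\|_{H^j}\lesssim N^{j+1}\ \ (j\geqslant-1),\qquad
\|\Pi_{>N/2}w^\sharp\|_{H^{-1}}\gtrsim1.
\]
\end{lem}

\begin{proof}
Let $\rho,u,a$ refer to $U^\flat$. The linearization of the system at $U^\flat$ is
\begin{align*}
\partial_tr&=-\dv(\rho\nabla\varphi+ru),\\
\partial_t\varphi&=\dv(K\nabla r)-u\cdot\nabla\varphi-\bigl(G''-K'\Delta\rho-\tfrac12K''|\nabla\rho|^2\bigr)r.
\end{align*}
In terms of $\psi=(K/\rho)^{1/4}r+i(K/\rho)^{-1/4}\varphi$, it reads
\begin{equation}\label{psi}
i\partial_t\psi=\mathsf P\psi+(\tfrac12+b_2)\bar\psi,\qquad
\mathsf P=-\dv(a\nabla\,\cdot\,)-i(u\cdot\nabla+\tfrac12\dv u)+\tfrac12+b_1.
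\end{equation}
Here $b_1,b_2,u\in\fS^{-1}$ and $u_1\in\fS^{-9/5}$. The function $b_1$ is real, so $\mathsf P$ is symmetric.

We first treat $i\partial_t\psi=\mathsf P\psi$. Put $y_1=x_1-t^{9/5}$, and introduce
\[
\omega_1=\Bigl(\frac{d-1}{4t}\Bigr)^{1/2},\qquad\omega_2=\dots=\omega_d=\frac N{\sqrt t},\qquad
z=(\omega_1^{1/2}y_1,\ \omega_2^{1/2}x').
\]
We substitute
\[
\psi=\exp\Bigl\{iNy_1+i\int_{T_0}^t\bigl(N^2-\tfrac12-\textstyle\sum_j\omega_j\bigr)\Bigr\}\,(\omega_1\cdots\omega_d)^{1/4}\,\Psi(t,z).
\]
The equation becomes $i\partial_t\Psi=(\mathsf H_0+\mathsf H_1)\Psi$, where $\mathsf H_0=\sum_j\omega_j(-\partial_{z_j}^2+z_j^2-1)$ and
\begin{align*}
\mathsf H_1={}&\bigl[\dot Ny_1+N^2(a-1)-\omega_1^2y_1^2-\omega_2^2|x'|^2\bigr]
-iN\bigl\{2(a-1)\partial_1+(\partial_1a)\bigr\}-\dv((a-1)\nabla\,\cdot\,)\\
&+Nu_1-i(u\cdot\nabla+\tfrac12\dv u)+b_1-i\sum_j\frac{\dot\omega_j}{2\omega_j}\bigl(z_j\partial_{z_j}+\tfrac12\bigr).
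\end{align*}

Let $S^p$ be the class of $\Phi(t,z)$ such that each $t^{j-p}\partial_t^j\Phi$ is bounded in the Schwartz space, uniformly in $\e$ and $t\in I$. We say that an operator has order $p$ if it maps every $S^{p'}$ into $S^{p+p'}$. Then $x'$, $\nabla_{x'}$ and $\partial_1$ have orders $-\frac3{20}$, $\frac3{20}$ and $-\frac14$. For $|\tau|\leqslant2$ we have
\[
y_1=(t-\tau)^{9/5}-t^{9/5}=-2N\tau\bigl(1+O(\tau/t)\bigr).
\]
So multiplication by a function of $\fS^p$ supported in $|\tau|\leqslant2$ has order $p$, and each additional factor $\tau$ lowers the order by $\frac{11}{20}$. The region where $|\tau|\geqslant1/2$ or $|x'|\geqslant1/2$ has $|z|\gtrsim t^{3/20}$, and contributes operators of arbitrarily negative order. Since $\dot N=4N/(5t)$, the explicit terms of \eqref{well} cancel the other terms in the square bracket to leading order, and the bracket has order $-\frac{19}{20}$. By \eqref{well} again, $a-1$ has order $-\frac{13}{10}$. The second term of $\mathsf H_1$ therefore has order $-\frac34$, and the remaining terms have order at most $-\frac{17}{20}$. Thus $\mathsf H_1$ has order $-\frac34$.

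Let $\Phi_0=\pi^{-d/4}e^{-|z|^2/2}$. In the Hermite basis one sees that $\mathsf H_0^{-1}$ has order $\frac12$ on $\Phi_0^\perp$. Define
\[
E_n=\langle\mathsf H_1\Phi_n,\Phi_0\rangle,\qquad
\Phi_{n+1}=\Phi_0+\mathsf H_0^{-1}(i\partial_t+E_n-\mathsf H_1)\Phi_n.
\]
This is well defined because $\langle\Phi_n,\Phi_0\rangle=1$. By induction, $\Phi_{n+1}-\Phi_n\in S^{-(n+1)/4}$. Hence, for large $n$,
\[
(i\partial_t+E_n-\mathsf H_0-\mathsf H_1)\Phi_n=\mathsf H_0(\Phi_{n+1}-\Phi_n)\in S^{-2}.
\]
Let $\psi_0$ correspond to $\Psi=\exp(-i\int_{T_0}^tE_n)\Phi_n$. Then $\|(i\partial_t-\mathsf P)\psi_0\|_{L^2}\lesssim t^{-2}\|\psi_0\|_{L^2}$. Since $\mathsf P$ is symmetric, $\|\psi_0\|_{L^2}\sim1$, and so the exponential factor has modulus $\sim1$.

To account for the last term of \eqref{psi}, put
\[
\psi=\psi_0-\frac{1+2b_2}{4N^2}\,\bar\psi_0.
\]
By the orders listed above, $\mathsf P-N^2$ maps both $\psi_0$ and $(1+2b_2)\bar\psi_0$ to functions of $L^2$ norm $O(t^{11/20})$. So $\psi$ solves \eqref{psi} with an $L^2$ error $O(t^{11/20}N^{-2})=O(t^{-21/20})$. Its integral over $I$ is $O(T_0^{-1/20})=O(\e)$.

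Let $w^\sharp=\sv(r,\varphi)$, where $(r,\varphi)$ corresponds to $\psi$. Both $(r,\varphi)$ and its error are sums of terms $e^{\pm iNy_1}g$, where all $x_1$-derivatives of $g$ are bounded in $L^2$. Their parts at frequencies below $N/2$ are therefore negligible. This gives the stated bounds, with $f^\sharp$ the part of the error at frequencies above $R^4$. Finally, $Yw^\sharp$ is negligible on $\{|\tau|\geqslant1/R\}$. By Lemma \ref{pump}, replacing $\sv(U^\flat)$ by $V$ in the linearized equation makes a negligible error.
\end{proof}

\subsection{Conclusion}
Put $\delta=T_0^{-s-1}=T_1^{-(\sigma+1)/2}$. Since $T\leqslant T_1^2$ and $\sigma\geqslant43$, we have $\delta\leqslant T^{-11}$. Take $J$ so large that $T^{10}\e^J\leqslant\delta$. Let $v$ solve \eqref{v} with
\[
v(T_0)=V(T_0)+\delta w^\sharp(T_0).
\]
Then $\|v(T_0)\|_{H^s}\lessapprox R^s\e^2+T_0^{-(s+1)/5}$, so this norm is at most $\e$. Suppose that $\|v(t)\|_{H^\sigma}<1$ for all $t\in[T_0,T_1]$ in the interval of existence.

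Let $w=v-V$, so that $\|w\|_{H^\sigma}\leqslant2$. As long as $\|w\|_{H^{-1}}\leqslant T\delta$, interpolation gives $\|w\|_{H^d}^2\lesssim(T\delta)^{3/2}$. The function $w-\delta w^\sharp$ vanishes at $T_0$, and Lemma \ref{lin} yields
\begin{equation}\label{shadow}
\|w-\delta w^\sharp\|_{H^{-1}}\lesssim T^3\bigl((T\delta)^{3/2}+\e^J\bigr)+\e\delta\lesssim\e\delta.
\end{equation}
In particular $\|w\|_{H^{-1}}\lesssim\delta$, which improves the assumed bound. The density therefore stays close to $1$. By the continuation criterion, the solution exists up to $T_1$ and satisfies \eqref{shadow} there. Since $V$ has no frequencies above $N(T_1)/2$, Lemma \ref{packet} gives
\[
\|v(T_1)\|_{H^\sigma}\gtrsim N(T_1)^{\sigma+1}\|\Pi_{>N(T_1)/2}\,w(T_1)\|_{H^{-1}}\gtrsim\delta\,T_1^{4(\sigma+1)/5}=\delta^{-3/5}.
\]
This contradicts $\|v(T_1)\|_{H^\sigma}<1$. As $T_1\leqslant\e^{-40s/\sigma}$, a translation in time completes the proof. \qed

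\end{document}
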